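\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OA}{{\mathcal{O}_A}}
\newcommand{\OB}{{\mathcal{O}_B}}
\newcommand{\ON}{{\mathcal{O}_N}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\KK}{\operatorname{KK}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Exts}{\operatorname{Ext}_{\mathrm{s}}}
\newcommand{\Extw}{\operatorname{Ext}_{\mathrm{w}}}
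\newcommand{\rank}{\operatorname{rank}}

\title{On the fundamental groups of the automorphism groups of Cuntz--Krieger algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Matsumoto and Sogabe that
a simple Cuntz--Krieger algebra is determined by the first two homotopy groups of its
automorphism group, and also by its weak and strong extension groups.
Two counting lemmas on finitely generated abelian groups replace
Spanier--Whitehead $\K$-duality and the theory of reciprocal Kirchberg algebras.
As a by-product, the fundamental group alone is shown to be a complete invariant.
\end{abstract}

\section{Introduction}

The homotopy theory of endomorphisms of the Cuntz--Krieger algebras $\OA$
goes back to J.~Cuntz \cite{Cuntz1984}.
M.~Dadarlat \cite{Dadarlat} expressed the homotopy groups of the automorphism group
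of any Kirchberg algebra as $\KK$-groups.
T.~Sogabe \cite[Theorem 1.2]{Sogabe} then proved that these groups determine
a unital UCT Kirchberg algebra with finitely generated $\K$-groups up to one ambiguity,
called reciprocality, which is defined through Spanier--Whitehead $\K$-duality.

K.~Matsumoto and Sogabe \cite{MS} showed that the ambiguity disappears for Cuntz--Krieger algebras.
They identified the $\K$-dual of the mapping cone of $\bbC\to\OA$ with a Toeplitz algebra,
deduced that no two simple Cuntz--Krieger algebras are reciprocal, and applied Sogabe's theorem.
Their later paper \cite{MStotal} obtains the result in a wider setting, again by means of \cite{Sogabe}.

In this paper, we will give a direct proof.
For an $N\times N$ matrix $A$, put $\widehat{A}=A+R_1-AR_1$,
where $R_1(i,j)$ is $1$ for $i=1$ and $0$ otherwise.
The equivalence of (i)--(v) below is the main theorem of Matsumoto and Sogabe
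\cite[Theorems 1.1 and 4.8]{MS}.
We have not found condition (vi) in the literature.

\begin{theorem}[{Theorem \ref{thm:main}}]
For irreducible non permutation $\{0,1\}$-matrices $A$ and $B$ of sizes $N$ and $M$,
the following are equivalent.
\begin{enumerate}
\item $\pi_i(\Aut(\OA))\cong\pi_i(\Aut(\OB))$ for $i=1,2$.
\item $\OA\cong\OB$.
\item $\K_0(\OA)\cong\K_0(\OB)$ and $\Exts^1(\OA)\cong\Exts^1(\OB)$.
\item $\Extw^1(\OA)\cong\Extw^1(\OB)$ and $\Exts^1(\OA)\cong\Exts^1(\OB)$.
\item $\Z^N/(I-A)\Z^N\cong\Z^M/(I-B)\Z^M$ and
$\Z^N/(I-\widehat{A})\Z^N\cong\Z^M/(I-\widehat{B})\Z^M$.
\item $\pi_1(\Aut(\OA))\cong\pi_1(\Aut(\OB))$.
\end{enumerate}
\end{theorem}

By M.~R{\o}rdam's theorem \cite{Ro}, $\OA$ is classified by the group $G=\K_0(\OA)$
together with the element $u=[1_\OA]_0$.
The task is therefore to recover the pair $(G,u)$ from groups with no distinguished element.
Put $Q=G/\Z u$, $r=\rank(G)$ and $q=\rank(Q)$.
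The Universal Coefficient Theorem (UCT) gives $\Exts^1(\OA)\cong\Z\oplus Q$ and,
with Dadarlat's formula,
\[
\pi_1(\Aut(\OA))\cong\bigl((\Z\oplus Q)\otimes G\bigr)\oplus\Z^{qr}.
\]
Counting cyclic summands recovers $G$ and $Q$ from this group (Lemma \ref{lem:summands}).
Counting homomorphisms into cyclic groups then recovers $u$
up to an automorphism of $G$ (Lemma \ref{lem:element}).
This is the whole proof.
It involves no $\K$-duality, reciprocality or Toeplitz algebra, and $\pi_2$ is never computed.
No result of \cite{MS}, \cite{MStotal} or \cite{Sogabe} is used in it.
R{\o}rdam's theorem is an unavoidable input,
since it is itself a consequence of (v) $\Longrightarrow$ (ii) and Lemma \ref{lem:matrix}.

Let us describe what is owed to earlier work.
The formulas of Section 3 are equivalent to ones in \cite{Ma} and \cite[Sections 3 and 5]{MS};
we derive them again in a few lines.
The statement of Lemma \ref{lem:element} is due to Sogabe
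\cite[Proposition 1.5 and Appendix]{Sogabe}.
It is quoted in \cite[Section 5]{MS} and \cite{MStotal} to relate the extension groups to $(G,u)$,
which is also its role here.
Agarwal--Chen--Garg--Kettinger \cite{ACGK} deduce its finite case from a theorem of B\'uz\'asi.
Our contribution to this lemma is its short proof, which needs no computation of the quotient from a normal form.
The idea of studying the orbit of an element through its homomorphic images appears in
Dutta--Prasad \cite{DP} (see also \cite{Rocca} for normal forms).
Finally, the relation \eqref{eq:gap} below is a numerical form of the interlacing of elementary divisors
that is used in \cite{MStotal}, following \cite{Sogabe}, to recover $G$ and $Q$ from $G\oplus Q$.

\section{Preliminary}

This section lists the results that we use without proof,
apart from basic $\K$-theory and the structure theory of finitely generated abelian groups.

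\subsection{Extension groups and homotopy groups as $\KK$-groups}

For a separable unital nuclear $C^*$-algebra $\A$, let
\[
C_\A=\{f\in C_0((0,1],\A)\mid f(1)\in\bbC 1_\A\}
\]
be the mapping cone of $\bbC\to\A$.
It is an extension of $\bbC$ by the suspension of $\A$,
and the associated six term exact sequence reads
\begin{equation}\label{eq:cone}
0\to\K_1(\A)\to\K_0(C_\A)\to\Z\xrightarrow{1\mapsto[1_\A]_0}\K_0(\A)\to\K_1(C_\A)\to0.
\end{equation}
As in \cite{MS}, we set
\[
\Exts^1(\A)=\KK(C_\A,\bbC),\qquad \Extw^1(\A)=\KK^1(\A,\bbC)=\KK(\A,C_0(0,1)).
\]
These agree with the classical strong and weak extension groups $\Exts(\A)$ and $\Extw(\A)$
(see \cite[Theorem 4.5]{PS} and \cite{Blackadar}).

The UCT of Rosenberg--Schochet \cite{RS} (see also \cite[Section 23]{Blackadar}) says that,
for $\A$ in the bootstrap class and $\B$ separable, there is an unnatural isomorphism
\begin{equation}\label{eq:UCT}
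\KK(\A,\B)\cong\bigoplus_{i=0,1}
\Bigl(\Hom(\K_i(\A),\K_i(\B))\oplus\Ext^1_\Z(\K_i(\A),\K_{1-i}(\B))\Bigr).
\end{equation}

A Kirchberg algebra is a separable nuclear simple purely infinite $C^*$-algebra.
Automorphism groups carry the point-norm topology and are based at the identity.

\begin{theorem}[{Dadarlat \cite[Corollary 5.10]{Dadarlat}}]\label{thm:Dadarlat}
If $\A$ is a unital Kirchberg algebra, then $\pi_n(\Aut(\A))\cong\KK^{n+1}(C_\A,\A)$ for $n\geq1$.
In particular, $\pi_1(\Aut(\A))\cong\KK(C_\A,\A)$.
\end{theorem}

\subsection{The $\K$-groups of Cuntz--Krieger algebras}

From now on, $A$ and $B$ are irreducible non permutation $\{0,1\}$-matrices of sizes $N$ and $M$.
The Cuntz--Krieger algebra $\OA$ of \cite{CK} is a unital Kirchberg algebra in the bootstrap class.
This class is closed under suspensions and extensions, so it also contains $C_\OA$.
We write
\[
G_A=\K_0(\OA),\qquad u_A=[1_\OA]_0,\qquad Q_A=G_A/\Z u_A.
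\]
Let $\xi=(1,\dots,1)^t\in\Z^N$. By Cuntz \cite[Proposition 3.1]{Cuntz1981},
\begin{equation}\label{eq:Cuntz}
(G_A,u_A)\cong\bigl(\Z^N/(I-A^t)\Z^N,[\xi]\bigr),\qquad \K_1(\OA)\cong\Ker(I-A^t).
\end{equation}
Since $I-A^t$ is a square matrix, $\K_1(\OA)$ is free of the same rank as $G_A$.

\begin{theorem}[{R{\o}rdam \cite[Theorem 6.5]{Ro}}]\label{thm:Rordam}
If an isomorphism $G_A\to G_B$ sends $u_A$ to $u_B$, then $\OA\cong\OB$.
\end{theorem}

\section{Formulas of $\pi_1(\Aut(\OA))$ and the extension groups}

We first express the invariants in terms of $G_A$ and $Q_A$.

\begin{proposition}\label{prop:formulas}
Put $r=\rank(G_A)$ and $q=\rank(Q_A)$. Then
\begin{gather*}
\Extw^1(\OA)\cong G_A,\qquad \Exts^1(\OA)\cong\Z\oplus Q_A,\\
\pi_1(\Aut(\OA))\cong\bigl((\Z\oplus Q_A)\otimes G_A\bigr)\oplus\Z^{qr}.
\end{gather*}
\end{proposition}

\begin{proof}
For an abelian group $X$ and $n\geq1$, both $\Ext^1_\Z(\Z/n\Z,X)$ and $(\Z/n\Z)\otimes X$ are $X/nX$.
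Hence $\Ext^1_\Z(Y,X)\cong Y_{\mathrm{tor}}\otimes X$ for finitely generated $Y$,
where $Y_{\mathrm{tor}}$ is the torsion subgroup.
Thus \eqref{eq:UCT} gives
\[
\Extw^1(\OA)\cong\Hom(\Z^r,\Z)\oplus(G_A)_{\mathrm{tor}}\cong G_A.
\]

By \eqref{eq:cone}, we have $\K_1(C_\OA)\cong Q_A$,
and $\K_0(C_\OA)$ is free, being an extension of a subgroup of $\Z$ by $\Z^r$.
Its rank is $q+1$, because the alternating sum of the ranks in \eqref{eq:cone} vanishes.
So for separable $\B$, \eqref{eq:UCT} gives
\begin{align*}
\KK(C_\OA,\B)
&\cong\K_0(\B)^{q+1}\oplus\bigl((Q_A)_{\mathrm{tor}}\otimes\K_0(\B)\bigr)\oplus\Hom(Q_A,\K_1(\B))\\
&\cong\bigl((\Z\oplus Q_A)\otimes\K_0(\B)\bigr)\oplus\Hom(Q_A,\K_1(\B)).
\end{align*}
Taking $\B=\bbC$ gives the second formula.
Taking $\B=\OA$ gives the third, by Theorem \ref{thm:Dadarlat}.
\end{proof}

\begin{lemma}\label{lem:matrix}
$\Z^N/(I-A)\Z^N\cong G_A$ and $\Z^N/(I-\widehat{A})\Z^N\cong\Z\oplus Q_A$.
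\end{lemma}

\begin{proof}
A square integer matrix and its transpose have the same Smith normal form, hence isomorphic cokernels.
So the first formula follows from \eqref{eq:Cuntz}.
For the second, note that $(I-\widehat{A})^t=J(I-A^t)$, where $J=I-R_1^t$.
The map $Jx=x-x_1\xi$ has kernel $\Z\xi$ and image $L=0\oplus\Z^{N-1}$. Therefore
\begin{align*}
\Z^N/J(I-A^t)\Z^N&\cong\Z\oplus\bigl(L/J(I-A^t)\Z^N\bigr)\\
&\cong\Z\oplus\bigl(\Z^N/(\Z\xi+(I-A^t)\Z^N)\bigr)\cong\Z\oplus Q_A.\qedhere
\end{align*}
\end{proof}

\section{$\pi_1(\Aut(\OA))$ and the class of the unit}

\subsection{Two counting lemmas}

\begin{lemma}\label{lem:summands}
Let $G$ be a finitely generated abelian group, $u\in G$ and $Q=G/\Z u$.
Put $r=\rank(G)$ and $q=\rank(Q)$. Then the isomorphism class of
\[
P=\bigl((\Z\oplus Q)\otimes G\bigr)\oplus\Z^{qr}
\]
determines the isomorphism classes of $G$ and $Q$.
\end{lemma}

\begin{proof}
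List the pairs $(a,b)$ of nonnegative integers with $a-b\in\{0,1\}$ as
\begin{equation}\label{eq:list}
(0,0),\ (1,0),\ (1,1),\ (2,1),\ (2,2),\ (3,2),\ \dots.
\end{equation}
Each step raises one coordinate, and both $a(b+1)$ and $a(2b+1)$ increase strictly along the list.
So either of these numbers determines $(a,b)$.
The pair $(r,q)$ is in the list and $\rank(P)=r(2q+1)$. Hence $P$ determines $r$ and $q$.

For a prime $p$, an integer $k\geq1$ and a finitely generated abelian group $X$, put
\[
d(X)=d_{p,k}(X)=\dim_{\Z/p\Z}\bigl(p^{k-1}X/p^kX\bigr).
\]
For $n\geq0$, the number $d(\Z/n\Z)$ is $1$ if $p^k$ divides $n$, and $0$ otherwise.
The function $d$ is additive on direct sums.
It is multiplicative on tensor products, because $\Z/m\Z\otimes\Z/n\Z\cong\Z/\gcd(m,n)\Z$. Thus
\begin{equation}\label{eq:dP}
d(P)-qr=d(G)\bigl(d(Q)+1\bigr).
\end{equation}
The surjection $p^{k-1}G\to p^{k-1}Q$ has cyclic kernel.
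Tensoring with $\Z/p\Z$ is right exact, so
\begin{equation}\label{eq:gap}
d(G)-d(Q)\in\{0,1\}.
\end{equation}
Hence $(d(G),d(Q))$ is in the list \eqref{eq:list}, and by \eqref{eq:dP} it is determined by $P$.
This finishes the proof, since $\Z/p^k\Z$ occurs exactly $d_{p,k}(X)-d_{p,k+1}(X)$ times
in the primary decomposition of $X$.
\end{proof}

\begin{lemma}[{cf. \cite[Proposition 1.5]{Sogabe}}]\label{lem:element}
Let $G$ be a finitely generated abelian group and $u,v\in G$.
If $G/\Z u\cong G/\Z v$, then an automorphism of $G$ sends $u$ to $v$.
\end{lemma}

\begin{proof}
Write $G=\Z^r\oplus T$ and $T=D_1\oplus\dots\oplus D_n$, with each $D_i$ cyclic of prime power order.
Applying an automorphism to $u$ alone, or to $v$ alone, affects neither the hypothesis nor the conclusion.
We use this freedom to make the components of $u$ and $v$ equal, one at a time.

If $r>0$, the Euclidean algorithm gives an element of $GL_r(\Z)$ that brings
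the $\Z^r$-component of $u$ to $(a,0,\dots,0)$ with $a\geq0$.
If $a=0$, then $G/\Z u$ has rank $r$.
If $a>0$, then $T$ embeds in $G/\Z u$ with quotient $\Z/a\Z\oplus\Z^{r-1}$,
so $G/\Z u$ has rank $r-1$ and torsion subgroup of order $a|T|$.
Hence $G/\Z u$ determines $a$.
After doing the same for $v$, the $\Z^r$-components of $u$ and $v$ are equal.

Now fix $D=D_i$, of order a power of $p$, and write $G=D\oplus H$,
where $H$ is the sum of the other summands.
For $w\in G$, consider the subgroup
\[
E(w)=\{f(w)\mid f\in\Hom(G,D)\}\subset D.
\]
Evaluation at $w$ has kernel $\Hom(G/\Z w,D)$, so
\[
|E(w)|=|\Hom(G,D)|\,/\,|\Hom(G/\Z w,D)|.
\]
Thus $E(u)$ and $E(v)$ have the same order, and they coincide because $D$ is cyclic.
Let $e$ be a generator of this subgroup.
Writing $u=(c,h)\in D\oplus H$, we have
\[
\Z e=E(u)=\Z c+\{g(h)\mid g\in\Hom(H,D)\}.
\]
The subgroups of $D$ are totally ordered by inclusion,
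so one of the two subgroups on the right equals $\Z e$.
If the first does, then $e=mc$ for some integer $m$ prime to $p$,
and we apply the automorphism $(x,y)\mapsto(mx,y)$.
If the second does, then $e-c=g(h)$ for some $g\in\Hom(H,D)$,
and we apply the automorphism $(x,y)\mapsto(x+g(y),y)$.
In both cases $u$ becomes $(e,h)$.
In the same way, we change the $D$-component of $v$ to $e$ without changing its other components.
After doing this for $i=1,\dots,n$, we have $u=v$.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
For irreducible non permutation $\{0,1\}$-matrices $A$ and $B$ of sizes $N$ and $M$,
the following are equivalent.
\begin{enumerate}
\item $\pi_i(\Aut(\OA))\cong\pi_i(\Aut(\OB))$ for $i=1,2$.
\item $\OA\cong\OB$.
\item $\K_0(\OA)\cong\K_0(\OB)$ and $\Exts^1(\OA)\cong\Exts^1(\OB)$.
\item $\Extw^1(\OA)\cong\Extw^1(\OB)$ and $\Exts^1(\OA)\cong\Exts^1(\OB)$.
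\item $\Z^N/(I-A)\Z^N\cong\Z^M/(I-B)\Z^M$ and
$\Z^N/(I-\widehat{A})\Z^N\cong\Z^M/(I-\widehat{B})\Z^M$.
\item $\pi_1(\Aut(\OA))\cong\pi_1(\Aut(\OB))$.
\end{enumerate}
\end{theorem}

\begin{proof}
A summand $\Z$ can be cancelled from finitely generated abelian groups.
So by Proposition \ref{prop:formulas} and Lemma \ref{lem:matrix},
each of (iii), (iv) and (v) is equivalent to
\begin{equation}\label{eq:GQ}
G_A\cong G_B\quad\text{and}\quad Q_A\cong Q_B.
\end{equation}
The implications (ii) $\Longrightarrow$ (i) $\Longrightarrow$ (vi) are trivial,
and (vi) implies \eqref{eq:GQ} by Proposition \ref{prop:formulas} and Lemma \ref{lem:summands}.
Finally, assume \eqref{eq:GQ} and take any isomorphism $\theta:G_A\to G_B$. Then
\[
G_B/\Z\theta(u_A)\cong Q_A\cong Q_B=G_B/\Z u_B.
\]
Lemma \ref{lem:element} gives an automorphism $\alpha$ of $G_B$ with $\alpha(\theta(u_A))=u_B$,
and Theorem \ref{thm:Rordam} gives (ii).
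\end{proof}

\begin{remark}
The number $a+b+1$ also increases strictly along \eqref{eq:list}.
Applying $\rank$ and $d_{p,k}$ to $\Extw^1(\OA)\oplus\Exts^1(\OA)\cong G_A\oplus\Z\oplus Q_A$,
we see that this single group determines $G_A$ and $Q_A$, and hence $\OA$.
This reproves \cite[Corollary 1.3]{MStotal}.
\end{remark}

\section{Examples}

\noindent
{\bf 1.} The Cuntz algebra $\ON$, $2\leq N<\infty$, is $\OA$ for the $N\times N$ matrix of ones.
Here $G_A=\Z/(N-1)\Z$ is generated by $u_A$, so $Q_A=0$ and
\[
\pi_1(\Aut(\ON))\cong\Z/(N-1)\Z.
\]
On the other hand, $\pi_2(\Aut(\ON))=0$ for all these $N$ by \cite[Section 6]{MS}.
Hence $\pi_1$ cannot be replaced by $\pi_2$ in condition (vi).

\medskip

\noindent
{\bf 2.} The matrices
\[
A=\begin{bmatrix}1&1&1\\1&1&1\\1&0&0\end{bmatrix},\qquad B=A^t
\]
are treated in \cite{Ma} and \cite{MS}.
By \eqref{eq:Cuntz}, we have $G_A\cong G_B\cong\Z/2\Z$, $u_A\neq0$ and $u_B=0$.
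So $Q_A=0$ and $Q_B=\Z/2\Z$, and Proposition \ref{prop:formulas} gives
\[
\pi_1(\Aut(\OA))\cong\Z/2\Z,\qquad\pi_1(\Aut(\OB))\cong(\Z/2\Z)^2,
\]
in agreement with \cite[Section 6]{MS}.

\medskip

\noindent
{\bf 3.} The proof of Lemma \ref{lem:summands} is an algorithm. Suppose that
\[
P=\pi_1(\Aut(\OA))\cong\Z\oplus(\Z/2\Z)^2\oplus\Z/4\Z.
\]
From $r(2q+1)=1$ we get $(r,q)=(1,0)$.
We have $d_{2,1}(P)=4$, $d_{2,2}(P)=2$ and $d_{p,k}(P)=1$ otherwise.
The corresponding pairs $(d(G_A),d(Q_A))$ are $(2,1)$, $(1,1)$ and $(1,0)$.
Hence $G_A\cong\Z\oplus\Z/2\Z$ and $Q_A\cong\Z/4\Z$.
The quotient of $\Z\oplus\Z/2\Z$ by the element $(2,\bar{1})$ is $\Z/4\Z$,
so Lemma \ref{lem:element} shows that
\[
(\K_0(\OA),[1_\OA]_0)\cong\bigl(\Z\oplus\Z/2\Z,\,(2,\bar{1})\bigr).
\]

\begin{thebibliography}{99}

\bibitem{ACGK}
A. Agarwal, R. Chen, R. Garg and J. Kettinger,
{\it Automorphically equivalent elements of finite abelian groups},
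arXiv:2510.06013.

\bibitem{Blackadar}
B. Blackadar,
{\it K-theory for operator algebras}, 2nd ed.,
Cambridge University Press, 1998.

\bibitem{Cuntz1981}
J. Cuntz,
{\it A class of $C^*$-algebras and topological Markov chains II:
reducible chains and the Ext-functor for $C^*$-algebras},
Invent. Math. {\bf 63} (1981), 25--40.

\bibitem{Cuntz1984}
J. Cuntz,
{\it On the homotopy groups of the space of endomorphisms of a $C^*$-algebra
(with applications to topological Markov chains)},
in Operator algebras and group representations, Vol. I, Pitman, 1984, 124--137.

\bibitem{CK}
J. Cuntz and W. Krieger,
{\it A class of $C^*$-algebras and topological Markov chains},
Invent. Math. {\bf 56} (1980), 251--268.

\bibitem{Dadarlat}
M. Dadarlat,
{\it The homotopy groups of the automorphism group of Kirchberg algebras},
J. Noncommut. Geom. {\bf 1} (2007), 113--139.

\bibitem{DP}
K. Dutta and A. Prasad,
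{\it Degenerations and orbits in finite abelian groups},
J. Combin. Theory Ser. A {\bf 118} (2011), 1685--1694.

\bibitem{Ma}
K. Matsumoto,
{\it On strong extension groups of Cuntz--Krieger algebras},
arXiv:2208.08001.

\bibitem{MS}
K. Matsumoto and T. Sogabe,
{\it On the homotopy groups of the automorphism groups of Cuntz--Krieger algebras},
J. Noncommut. Geom. {\bf 20} (2026), 587--606.
Numbering as in arXiv:2404.06115.

\bibitem{MStotal}
K. Matsumoto and T. Sogabe,
{\it Total extension groups for unital Kirchberg algebras},
arXiv:2408.09359.

\bibitem{PS}
U. Pennig and T. Sogabe,
{\it Spanier--Whitehead K-duality and duality of extensions of $C^*$-algebras},
Int. Math. Res. Not. IMRN (2024).

\bibitem{Rocca}
C. F. Rocca Jr.,
{\it Automorphism classes of elements in finitely generated abelian groups},
arXiv:1109.2106.

\bibitem{Ro}
M. R{\o}rdam,
{\it Classification of Cuntz--Krieger algebras},
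K-Theory {\bf 9} (1995), 31--58.

\bibitem{RS}
J. Rosenberg and C. Schochet,
{\it The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor},
Duke Math. J. {\bf 55} (1987), 431--474.

\bibitem{Sogabe}
T. Sogabe,
{\it The reciprocal Kirchberg algebras},
arXiv:2204.11199.
Numbering as cited in \cite{MStotal}.

\end{thebibliography}

\end{document}
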